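# Possibly every function on the plane is continuous on both halves of a large square

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Every real function is continuous on a countable dense set [Bl], and some real function is continuous on no set of cardinality $2^{\aleph_0}$ [SZ]. Between these bounds, it is consistent that every real function is continuous on an uncountable set [ARSh], and even on a non-meagre set [Sh:473].

In [Sh:473] Shelah proposes two continuations: to treat functions of two variables, where two continuous functions must be allowed, and to raise the cardinality of the set. Rabus and Shelah [RaSh] treated two variables on an uncountable set. Here we treat two variables on sets of the largest possible cardinality. Consider:

> $(\oplus)_\kappa$ for every $f:\mathbb R\times\mathbb R\to\mathbb R$ there are $A\subseteq\mathbb R$ of cardinality $\kappa$ and a well ordering $\prec$ of $A$ such that the restrictions of $f$ to $\{(x,y)\in A^2:x\prec y\}$ and to $\{(x,y)\in A^2:y\prec x\}$ are continuous.

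**Theorem A.** *Assume GCH. Let $\kappa$ be a regular uncountable cardinal which is not the successor of a singular cardinal of countable cofinality. In some cardinal preserving forcing extension, $2^{\aleph_0}=\kappa^+$ and both $\mathrm{MA}_{<\kappa}$ and $(\oplus)_\kappa$ hold.*

No large cardinals are used. The theorem is optimal in three respects (see 4.1):

- the set cannot have cardinality $\kappa^+$;
- two functions cannot be replaced by one;
- $\mathrm{MA}_{<\kappa}$ cannot be replaced by $\mathrm{MA}_\kappa$.

The same model gives partition relations. Recall that $\lambda\to[\theta]^2_{n,2}$ says that every colouring of $[\lambda]^2$ with $n$ colours takes at most two values on the pairs from some set of cardinality $\theta$.

**Theorem B.** *In Theorem A we may add that $2^{\aleph_0}\to[\theta]^2_{n,2}$ for all regular $\theta<\kappa$ and all $n<\omega$. So for every regular uncountable $\theta$ this relation is consistent with $\mathrm{MA}_\theta+2^{\aleph_0}=\theta^{++}$.*

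For $\theta=\aleph_1$ the relation was first forced in [Sh:276]. For larger $\theta$ it was forced in [Sh:546], the continuum being a former Mahlo cardinal. Recently [Sh:1258] obtained $\aleph_5\to[\aleph_2]^2_{n,2}$ with $2^{\aleph_0}=\aleph_6$. Theorem B gives $2^{\aleph_0}=\aleph_4\to[\aleph_2]^2_{n,2}$, but says nothing about cardinals below the continuum.

Theorem A does not settle problem $(**)$ of [Sh:473] as posed. We do not make $A$ non-meagre. Also, each of our two continuous functions is defined on its own half of the square, while in $(**)$ and in [RaSh] each is defined on both halves.

The general plan is that of [Sh:473], in the form suggested by Remark 1.5 there. The homogeneous set is added at a limit stage, in a way which looks harmless from each earlier stage. For $\kappa>\aleph_1$ the forcing which adds it may have lost the c.c.c. long before that stage. As in [Sh:546], we prevent this by decomposing its initial segments into countably many pieces along a tree. When $2^{\aleph_0}=\kappa^+$, the difficulty is that this must be done before the homogeneous set is known, and that doing it for all candidates need not be c.c.c. We overcome this by a priority rule on the Erdős–Rado ramification tree [ER].

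In forcing notions, stronger conditions are larger. In Boolean algebras we use the usual order. We write $s\trianglelefteq t$ if $s$ is an initial segment of $t$.

## §1 Small Extensions

**1.1 Hypothesis.** $\kappa=\kappa^{<\kappa}>\aleph_0$ and $\lambda=\kappa^+=2^\kappa$. Either $\kappa=\aleph_1$, or $|\alpha|^{\aleph_0}<\kappa$ for all $\alpha<\kappa$.

**1.2 Definition.** 1) Let $B,B'$ be c.c.c. complete Boolean algebras. We call $B'$ a *small extension* of $B$ if there is a chain $\langle B_\alpha:\alpha\le\gamma\rangle$ of complete subalgebras from $B$ to $B'$, with $\gamma<\lambda$, such that:

- (a) at a limit, the union of the earlier algebras is dense;
- (b) for each $\alpha<\gamma$ there is $E_\alpha\subseteq B_{\alpha+1}$ of cardinality $<\kappa$ such that the non-zero elements $b\wedge e$ ($b\in B_\alpha$, $e\in E_\alpha$) are dense in $B_{\alpha+1}$.

In other words, $B'$ is obtained from $B$ by a finite support iteration of c.c.c. forcing notions of cardinality $<\kappa$.

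2) Fix such a chain starting with $\{0,1\}$, and enumerate each $E_\alpha$ in a type $<\kappa$. An *entry* at the *coordinate* $\alpha$ is a pair $(\alpha,\varepsilon)$, standing for the $\varepsilon$-th member of $E_\alpha$. For a finite set $p$ of entries:

- $[p]$ is their meet;
- $\operatorname{dom}p$ is the set of their coordinates;
- $p(\alpha)$ is the set of those at $\alpha$;
- $p\restriction w$ is the set of those with coordinate in $w$.

We write $p\subseteq G$ when $[p]$ belongs to the generic filter.

3) We call $p$ a *condition* if $[p\restriction\alpha]\le \mathrm{pr}_\alpha[p(\alpha)]$ for all $\alpha\in\operatorname{dom}p$. Here $\mathrm{pr}_\alpha b$ is the least element of $B_\alpha$ above $b$. By induction, $[p]\neq0$ for every condition $p$.

4) For each $\alpha$ and each finite set $u$ of entries at $\alpha$, fix a maximal antichain of conditions with domains in $\alpha$ which decide $\mathrm{pr}_\alpha[u]$ (possible by 1.3(1)). A set $w$ is *closed* if for every $\alpha\in w$ it includes all these domains. Ordinals are closed, and so are unions of closed sets. A set of cardinality $<\kappa$ has a closure of cardinality $<\kappa$.

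5) The coordinate $\alpha$ is *free* if $E_\alpha$ is a countably infinite partition of unity independent of $B_\alpha$. So $\omega$ free coordinates give a Cohen real in ${}^\omega\omega$.

**1.3 Fact.** 1) If $u$ is a finite set of entries below $\alpha$, $b\in B_\alpha$ and $0<b\le[u]$, then there is a condition $p\supseteq u$ with $\operatorname{dom}p\subseteq\alpha$ and $[p]\le b$.

2) A finite set $u$ of entries is a condition provided that for each $\alpha\in\operatorname{dom}u$ there is a condition $p\subseteq u$ with $p(\alpha)=u(\alpha)$.

3) If $p$ is a condition and $w$ is closed, then $p\restriction w$ is a condition.

*Proof.* 1) Use induction on $\alpha$; limits are clear. For $\alpha=\beta+1$ choose $b'\in B_\beta$ and $e\in E_\beta$ with $0<b'\wedge e\le b$ and $b'=\mathrm{pr}_\beta(b'\wedge e)$. Then $b'\le[u\restriction\beta]$. Apply the induction hypothesis to $u\restriction\beta$ and $b'$, and add $u(\beta)$ and the entry for $e$.

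2) We have $[u\restriction\alpha]\le[p\restriction\alpha]\le\mathrm{pr}_\alpha[u(\alpha)]$.

3) Suppose this holds for conditions with domain in $\alpha$, and let $\alpha\in w\cap\operatorname{dom}p$. If $[p\restriction(w\cap\alpha)]\not\le\mathrm{pr}_\alpha[p(\alpha)]$, then $[p\restriction(w\cap\alpha)]$ meets $[r]$ for some $r$ in the fixed antichain with $[r]\wedge\mathrm{pr}_\alpha[p(\alpha)]=0$. Take a condition $q\supseteq r\cup p\restriction(w\cap\alpha)$ with domain in $\alpha$. By induction and (2), $q\restriction w\,\cup\, p\restriction\alpha$ is a condition. It includes $r$, so its meet is $0$, a contradiction. $\square_{1.3}$

**1.4 Definition.** Let $\mathfrak K$ be the set of small extensions of $\{0,1\}$ whose universe is an ordinal $<\lambda$, ordered by small extension. We rename elements freely to keep the universes ordinals. Let $B^*$ be the union of the generic filter of $\mathfrak K$.

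**1.5 Fact.** Forcing with $\mathfrak K$ adds no $\kappa$-sequences of ordinals and preserves cardinals. In the extension, $B^*$ is a c.c.c. complete algebra, every member of the generic filter is a complete subalgebra of it, and $B^*$ forces $2^{\aleph_0}=\lambda$ and $\mathrm{MA}_{<\kappa}$.

*Proof.* Consider an increasing chain in $\mathfrak K$ of length $<\lambda$ in which the completion of the union is taken at each limit. Finite support iterations preserve the c.c.c., so the completion of the union of the whole chain is an upper bound. Hence any $\kappa$ dense open sets have dense intersection. Also $|\mathfrak K|=\lambda$, so cardinals are preserved.

By density $B^*$ has universe $\lambda$, so any $\kappa$ of its elements lie in one member of the generic filter. This gives the c.c.c. and completeness. Every condition can be extended by a Cohen real, and $\lambda^{\aleph_0}=\lambda$; so the continuum is $\lambda$.

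Finally, a name for a forcing notion on a cardinal $<\kappa$, together with $<\kappa$ dense sets, is a $B$-name for some $B$ in the generic filter. Densely often, the next step forces with it, provided it is still c.c.c. $\square_{1.5}$

**1.6 Definition.** Let $B^0\in\mathfrak K$, and let $g$ be a $\mathfrak K*B^*$-name of a function from $({}^\omega\omega)^2$ to ${}^\omega\omega$. A *run* is an increasing chain $\langle B^\nu:\nu<\lambda\rangle$ in $\mathfrak K$, built in $V$, which takes the completion of the union at limits. We pass from $B^\nu$ to $B^{\nu+1}$ in four steps.

- (i) If $\nu$ is a limit ordinal, we may make a small extension, the *limit move*.
- (ii) We add $\omega$ free coordinates, giving a real $x_\nu$.
- (iii) We pass to a member of $\mathfrak K$ which decides and contains all the Boolean values $[\![g(x_i,x_\nu)(m)=m']\!]$, $i<\nu$.
- (iv) For each $i<\nu$ we add a set $Z_{i\nu}$ of $\omega$ free coordinates, giving a real $z_{i\nu}$.

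Concatenating the witnessing chains, we write $B^\nu=B_{\gamma_\nu}$ and $I_\nu=[\gamma_\nu,\gamma_{\nu+1})$.

For $i<j$ we choose, before step (iv) of stage $j$, conditions $c^{ij}_\sigma$ ($\sigma\in{}^{\omega>}\omega$) such that:

- $c^{ij}_{\langle\rangle}=\emptyset$ and $c^{ij}_\sigma\subseteq c^{ij}_{\sigma^\frown m}$;
- $\langle[c^{ij}_{\sigma^\frown m}]:m<\omega\rangle$ is a partition of $[c^{ij}_\sigma]$;
- $c^{ij}_\sigma$ forces a value $v^{ij}(\sigma)$ to $g(x_i,x_j)\restriction\ell g(\sigma)$.

For $i<j$ let $\Gamma(i,j)$ name the real $\bigcup\{\sigma:c^{ij}_\sigma\subseteq G\}$, and let $\Gamma(j,i)=z_{ij}$. Let $D(i,j)$ be the countable set consisting of the coordinates of $x_j$ and of all the $c^{ij}_\sigma$. Let $\bar D(i,j)$ be its closure.

A run has no upper bound in $\mathfrak K$. We shall follow it up to a suitable limit stage and then leave it.

**1.7 Definition.** Fix a run.

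1) Let $K\subseteq\nu$ have cardinality $<\kappa$. Let $W(K,\nu)$ consist of the coordinates of $x_\nu$ and the sets $\bar D(i,\nu)$, $i\in K$. Equip it with:

- the sequence of coordinates of $x_\nu$;
- the set of all conditions with domain in it;
- the family $\langle\bar D(i,\nu),c^{i\nu}_\sigma,v^{i\nu}:i\in K,\ \sigma\in{}^{\omega>}\omega\rangle$.

The *type of $\nu$ over $K$* is the result of renaming the $\varepsilon$-th member of $W(K,\nu)\setminus\gamma_\nu$ as $\lambda+\varepsilon$. Coordinates below $\gamma_\nu$ keep their names.

2) For $\nu<\lambda$ let $\nu_\varepsilon$ be the least ordinal above all $\nu_{\varepsilon'}$ ($\varepsilon'<\varepsilon$) which has the same type over them as $\nu$. Stop when $\nu_\varepsilon=\nu$ or $\varepsilon=\kappa$. Let $K_\nu$ be the set of the $\nu_\varepsilon<\nu$ so chosen. Clearly $K_j=K_\nu\cap j$ for $j\in K_\nu$.

3) A *branch* is a non-empty set $X\subseteq\lambda$ with no last element such that $K_j=X\cap j$ for all $j\in X$. Two distinct branches with the same supremum have bounded intersection.

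4) Let $X$ be a branch, and let $i^+$ denote the successor of $i$ in $X$. For $j<k$ in $X$, equality of types gives an isomorphism
$$\pi_{jk}:W(K_j,k)\to W(K_j,j),$$
which is the identity below $\gamma_k$ and maps the rest into $I_j$. Hence, for $i<j$ in $X$, the objects
$$L_i=D(i,j)\cap\gamma_j,\qquad l^i_\sigma=c^{ij}_\sigma\restriction\gamma_j,\qquad v^i=v^{ij}$$
do not depend on $j$, and $L_i\subseteq\gamma_{i^+}$. Put $T_{ij}=D(i,j)\setminus\gamma_j\subseteq I_j$.

**1.8 Fact.** In every run there is $\nu^*$ such that $K_{\nu^*}$ is a branch of order type $\kappa$.

*Proof.* Take an elementary submodel $N$ of cardinality $\kappa$ which contains the run, includes $\kappa$, and is closed under sequences of length $<\kappa$. Let $\nu^*=N\cap\lambda$; then $\gamma_{\nu^*}=\nu^*$. For $K\in[\nu^*]^{<\kappa}$, the type of $\nu^*$ over $K$ belongs to $N$. So it is realized below $\nu^*$, and the recursion does not stop before $\kappa$. $\square_{1.8}$

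## §2 Continuity on a Large Square

In 2.1–2.6 we assume $\kappa>\aleph_1$.

**2.1 Definition.** 1) Let $X$ be a branch and let $i_0<i_1$ be in $X$. For $j\in X$ above $i_1$ put
$$U_j=T_{i_0j}\cap T_{i_1j},\qquad u^j_\sigma=c^{i_0j}_\sigma\restriction U_j.$$
Define $H_X(i_0,i_1)\subseteq X\setminus(i_1+1)$ by recursion. We admit $i$ if $v^i=v^{i_0}$ and the following hold for $j=i^+$ (equivalently, for all $j>i$ in $X$):

- (a) $U_j\subseteq T_{ij}$, and $c^{ij}_\sigma\restriction U_j=u^j_\sigma$ for all $\sigma$;
- (b) $T_{ij}\cap T_{i'j}=U_j$ for every $i'<i$ already admitted.

If $X\cap\zeta$ is a branch containing $i_1$, then $H_{X\cap\zeta}(i_0,i_1)=H_X(i_0,i_1)\cap\zeta$.

2) An *array* is a subset $H$ of some $H_X(i_0,i_1)$, together with these data. Its elements are *rows*. For rows $i<j$, the *private set* of $\{i,j\}$ is
$$M_{ij}=(T_{ij}\setminus U_j)\cup Z_{ij}\subseteq I_j.$$
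The private sets of an array are pairwise disjoint, they miss the coordinates of the $x_j$, and
$$c^{ij}_\sigma=l^i_\sigma\cup u^j_\sigma\cup(c^{ij}_\sigma\restriction M_{ij}).$$

3) A *request* is a triple $(i,j,\sigma)$, where $i\ne j$ are rows in either order. It is *fulfilled* if $l^i_\sigma\cup u^j_\sigma\subseteq G$ and $\sigma\trianglelefteq\Gamma(i,j)$.

**2.2 Claim.** Let a condition $p$ and finitely many requests be given, possibly from different arrays. Suppose:

- (a) $l^i_\sigma\cup u^j_\sigma\subseteq p$ for each of the requests $(i,j,\sigma)$;
- (b) the private sets of the pairs concerned are disjoint from each other and from $\operatorname{dom}p$;
- (c) requests concerning the same pair come from one array, and those concerning the same ordered pair have comparable $\sigma$'s.

Then some condition including $p$ forces all the requests to be fulfilled.

*Proof.* For each ordered pair take the longest $\sigma$. If $i<j$, add $c^{ij}_\sigma$ to $p$. If $i>j$, add the entries saying $\sigma\trianglelefteq z_{ji}$. The new entries lie in pairwise disjoint sets of coordinates outside $\operatorname{dom}p$, so 1.3(2) applies. $\square_{2.2}$

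**2.3 Definition.** 1) For an array $H$, let $Q(H)$ name the following forcing notion. Its conditions are the tuples $q=(a,d,\ell,\Pi)$ such that:

- (a) $a,d$ are disjoint finite subsets of $H$ (the *members* and the *banned* rows of $q$), and $\ell<\omega$;
- (b) $\Pi$ is a finite set of *promises* $(s,t,\sigma)$, where $s,t,\sigma\in{}^{\omega>}\omega$, $s\ne t$ and $\ell g(s)=\ell g(t)\le\ell$;
- (c) if $(s,t,\sigma),(s',t',\sigma')\in\Pi$, $s\trianglelefteq s'$ and $t\trianglelefteq t'$, then $\sigma,\sigma'$ are comparable;
- (d) for $(s,t,\sigma)\in\Pi$ and $i,j\in a$:
  - if $s\trianglelefteq x_i$ then $l^i_\sigma\subseteq G$;
  - if $t\trianglelefteq x_j$ then $u^j_\sigma\subseteq G$;
  - if both hold then $\sigma\trianglelefteq\Gamma(i,j)$.

We let $q\le q'$ if all four components increase and every new promise $(s,t,\sigma)$ has $\ell g(s)>\ell$. We write $q\restriction J=(a\cap J,d\cap J,\ell,\Pi)$.

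2) A pair $(p,q)$, where $p$ is a condition and $q$ satisfies (a)–(c), is *explicit* if $p$ contains entries deciding $x_i\restriction\ell$ for all $i\in a$, and contains all the entries called for by (d). For the last clause of (d) this means $c^{ij}_\sigma$, or the entries saying $\sigma\trianglelefteq z_{ji}$. By 1.3(1), explicit pairs are dense.

3) Let $H$ and its branch be cofinal in $\zeta$. We say $H$ is *ready at $\zeta$* if $B^\zeta$ forces that $Q(H\cap\zeta')$ is $\sigma$-centred for every $\zeta'<\zeta$.

Note that if conditions with the same $\ell,\Pi$ have a common extension, then their componentwise union is one. Consequently $\sigma$-centredness of $Q(H)$ survives adding one row $h$: classify $q$ by $\ell$, by $\Pi$, by the status of $h$, and by the piece containing $q\restriction H$. It also survives countable increasing unions of sets of rows and passing to subsets of $H$.

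**2.4 Lemma.** Let $\mathrm{cf}(\zeta)>\omega$. Let $H_m$ ($m<m^*<\omega$) be arrays ready at $\zeta$, any two of which are identical or have bounded intersection. Then $B^\zeta*\prod_m Q(H_m)$ satisfies the c.c.c.

*Proof.* Let $(p_\xi,\langle q^m_\xi:m<m^*\rangle)$, $\xi<\omega_1$, be explicit. If $\mathrm{cf}(\zeta)>\omega_1$, all their rows lie below one $\zeta'<\zeta$, and readiness suffices. So let $\langle\rho_\xi:\xi<\omega_1\rangle$ be increasing, continuous and cofinal in $\zeta$.

(A) By Fodor's lemma, after thinning and renumbering, there is $\zeta_0<\zeta$ such that each row of each $q^m_\xi$ is either $<\zeta_0$ or $\ge\rho_\xi$. We may assume that distinct arrays are disjoint from $\zeta_0$ on. Extend $p_\xi$ to decide, for each $m$, a centred piece of $Q(H_m\cap\zeta_0)$ containing $q^m_\xi\restriction\zeta_0$.

(B) Let $F_\xi$ consist of the rows of the $q^m_\xi$ and of both ends of every pair, in any $H_m$, whose private set meets $\operatorname{dom}p_\xi$. This is a finite set. By Fodor's lemma and the $\Delta$-system lemma we find $\zeta_1\in[\zeta_0,\zeta)$ and an uncountable set of indices on which:

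- ($\alpha$) $\zeta_1\le\rho_\xi$ and $\operatorname{dom}p_\xi\cap\gamma_{\rho_\xi}\subseteq\gamma_{\zeta_1}$;
- ($\beta$) if $\xi<\eta$ then $F_\xi\subseteq\rho_\eta$ and $\operatorname{dom}p_\xi\subseteq\gamma_{\rho_\eta}$;
- ($\gamma$) the $F_\xi$ have the same size and form a $\Delta$-system;
- ($\delta$) the order isomorphism from $F_\eta$ to $F_\xi$ fixes the root, preserves being below $\zeta_0$, carries $q^m_\eta$ to $q^m_\xi$, and preserves the values decided for $x_i\restriction\ell$ when $i$ is a member;
- ($\varepsilon$) the pieces decided in (A) do not depend on $\xi$.

(C) By the c.c.c. there are $\xi<\eta$ and a condition $p^*$, with domain in $\gamma_{\zeta_1}$, which includes $p_\xi\restriction\gamma_{\zeta_1}$ and $p_\eta\restriction\gamma_{\zeta_1}$. By 1.3(2), $p=p^*\cup p_\xi\cup p_\eta$ is a condition. For $i\in F_\xi\cup F_\eta$ let $\bar i$ be its counterpart in $F_\xi$.

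We want the union of $q^m_\xi$ and $q^m_\eta$ to be a condition. Only the last clause of 2.3(1)(d) is in question. It holds for pairs of members of one of the two conditions. By ($\varepsilon$) it is forced for pairs below $\zeta_0$. For each remaining pair $(i,j)$ of members, and each promise $(s,t,\sigma)$ applying to it, make the request $(i,j,\sigma)$.

(D) These requests satisfy the assumptions of 2.2.

[Why? Clause (a) holds by explicitness.

In each pair concerned, one end is in $F_\xi\setminus F_\eta$ and the other is in $F_\eta\setminus F_\xi$. So its private set misses $\operatorname{dom}p_\xi$ and $\operatorname{dom}p_\eta$. The larger end is $\ge\zeta_1$. Therefore the private set misses $\operatorname{dom}p^*$, and the larger end determines the array. This gives (b) and the first half of (c).

If $(i,j,\sigma)$ is requested for the factor $m$, then $\bar i,\bar j$ are members of $q^m_\xi$ to which the same promise applies. They are distinct because $s\ne t$. So $p_\xi$ forces $\sigma\trianglelefteq\Gamma(\bar i,\bar j)$. The name $\Gamma(\bar i,\bar j)$ does not depend on $m$, which gives the rest of (c).]

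By 2.2 the conditions with indices $\xi$ and $\eta$ are compatible. $\square_{2.4}$

The pairs $(i,j)$ and $(\bar i,\bar j)$ may be ordered oppositely. This is the reason for adding the reals $z_{ij}$.

**2.5 Lemma.** For all $B^0$ and $g$ there is a run having an array $H$ of order type $\kappa$ which is ready at $\delta=\sup H$.

*Proof.* We prescribe the limit move at each $\zeta$ of uncountable cofinality. There are at most $\kappa$ branches $X$ of cardinality $<\kappa$ cofinal in $\zeta$. For each of them do the following.

1. Order the pairs $i_0<i_1$ from $X$ first by $i_1$ and then by $i_0$.
2. Take the first pair for which $H_X(i_0,i_1)$ is cofinal in $\zeta$, if there is one.
3. Select the longest non-empty final segment of that array which is ready at $\zeta$, if there is one.

The limit move is the finite support product of $\omega$ copies of $Q(H')$ for every selected $H'$. By 2.4 it satisfies the c.c.c. Its factors have cardinality $<\kappa$, so it is a small extension. It makes each selected $Q(H')$ $\sigma$-centred, since every condition belongs to one of the $\omega$ generic filters.

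Let $X=K_{\nu^*}$ be as in 1.8, and let $\delta=\sup X$.

(A) Some $H_X(i_0,i_1)$ is cofinal in $\delta$.

[Why? By 1.1, the countable sets $T_{i\nu^*}=D(i,\nu^*)\setminus\gamma_{\nu^*}$ form a $\Delta$-system, with root $U$ say, for $i$ in some $Y\in[X]^\kappa$. There are fewer than $\kappa$ entries with coordinate in $U$; here smallness is essential. So by 1.1 again we may assume that $v^i$ and $\langle c^{i\nu^*}_\sigma\restriction U:\sigma\in{}^{\omega>}\omega\rangle$ are constant on $Y$.

Let $i_0,i_1$ be the first two elements of $Y$. By equality of types, the tests in 2.1(1) may be made with $\nu^*$ in place of $j$. If fewer than $\kappa$ rows were admitted, some element of $Y$ above them would pass the tests, a contradiction.]

Take the first pair as in (A). It has fewer than $\kappa$ predecessors, so their arrays are all included in some $\rho<\delta$. Let $H=H_X(i_0,i_1)\setminus\rho$.

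(B) If $\zeta\le\delta$ is a limit point of $H$, then $H\cap\zeta$ is ready at $\zeta$. If moreover $\zeta<\delta$, then $B^{\zeta+1}$ forces $Q(H\cap\zeta)$ to be $\sigma$-centred.

[Why? Use induction on $\zeta$. A proper initial segment of $H\cap\zeta$ is finite, or is a finite enlargement of $H\cap\zeta'$ for a limit point $\zeta'<\zeta$. So readiness follows from the note after 2.3, and so does the second assertion when $\mathrm{cf}(\zeta)=\omega$.

Otherwise, by the choice of $\rho$, the limit move at $\zeta$ took the pair $(i_0,i_1)$ for the branch $X\cap\zeta$. As $H\cap\zeta$ is a ready final segment, the selected array includes it.]

The case $\zeta=\delta$ of (B) is the lemma. $\square_{2.5}$

**2.6 Main Lemma.** Let $H$ and $\delta$ be as in 2.5, and let $C$ be the completion of $B^\delta*Q(H)$. Let $\mathcal U$ name the set of all members of conditions in the generic filter of $Q(H)$. Then:

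- (a) $C$ forces that $|\mathcal U|=\kappa$;
- (b) $C$ forces that the map $(x_i,x_j)\mapsto\bigcup\{v^{ij}(\sigma):c^{ij}_\sigma\subseteq G\}$, for $i<j$ in $\mathcal U$, is continuous;
- (c) $C$ is a small extension of $B^\nu$ for every $\nu<\delta$.

*Proof.* By 2.4, $C$ satisfies the c.c.c.

For (a), let $(p,q)$ be explicit and let $j\in H$ be large. Give $x_j(0)$ a value with which no $s$ or $t$ in a promise of $q$ begins. Then $j$ may be made a member.

For (b), work in the extension by $B^\delta$. Let $i<j$ be members of $q$, and let $\sigma\trianglelefteq\Gamma(i,j)$. Choose $\ell'>\ell$ such that the $x_h\restriction\ell'$, $h\in a$, are distinct. We may add the promise $(x_i\restriction\ell',x_j\restriction\ell',\sigma)$. So by density $(x_i,x_j)\mapsto\Gamma(i,j)$ is continuous on the increasing pairs from $\mathcal U$. Since $v^{ij}$ is the same for all these pairs, (b) follows.

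We turn to (c). Call an explicit pair $(p,q)$ *tight* if:

- both ends of every pair whose private set meets $\operatorname{dom}p$ are in $a\cup d$;
- $p$ has no entry for $x_j(m)$ when $j\in a$ and $m\ge\ell$.

Every explicit pair has a tight extension: ban the missing rows, increase $\ell$, and fill in $x_j\restriction\ell$ for $j\in a$. Let $S$ be the set of tight pairs, ordered by $p\subseteq p'$ and $q\le q'$. By 1.3(1), $S$ embeds densely in $C$.

For $h\in H$ let $V_h$ be the closure of
$$L_h\cup U_h\cup\bigcup\{M_{ih}:i\in H\cap h\}.$$
Then $|V_h|<\kappa$ and $V_h\subseteq\gamma_{h^+}$. Call $(w,J)$ *admissible* if $J$ is a proper initial segment of $H$, $w$ is closed, and
$$\bigcup_{h\in J}V_h\subseteq w\subseteq\gamma_{\min(H\setminus J)}.$$
Let $S(w,J)$ be the set of $(p,q)\in S$ with $\operatorname{dom}p\subseteq w$ and $q=q\restriction J$.

(A) For admissible $(w,J)$, the map $(p,q)\mapsto(p\restriction w,q\restriction J)$ is an order preserving retraction of $S$ onto $S(w,J)$.

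[Why? Use 1.3(3). All the entries required for rows in $J$ have their coordinates in $w$, and only pairs from $J$ have private sets meeting $w$.]

(B) If $(p',q')\in S(w,J)$ extends $(p\restriction w,q\restriction J)$, then it is compatible with $(p,q)$.

[Why? By 1.3(2), $p\cup p'$ is a condition. For $j\in a\setminus J$ it has no entry for $x_j(\ell)$. Give $x_j(\ell)$ a value different from $s(\ell)$ and $t(\ell)$ for all $(s,t,\sigma)\in\Pi'\setminus\Pi$. Then no new promise applies to $j$.

Consider $(a\cup a',d\cup d',\ell',\Pi')$. The only unmet demands come from promises in $\Pi$ applying, in either order, to some $i\in a'\setminus a$ and $j\in a\setminus J$. Such an $i$ is not in $d$, since $d\cap J\subseteq d'$. So by tightness $M_{ij}$ misses $\operatorname{dom}p$. It also misses $w$. The entries $l_\sigma,u_\sigma$ needed for $i$ are in $p'$, and those needed for $j$ are in $p$. Comparability holds by 2.3(1)(c). Now apply 2.2.]

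Thus $S(w,J)$ is a complete suborder of $S$. Let $C(w,J)$ be the complete subalgebra in which it is dense.

(C) $C(w,J)$ contains every entry with coordinate in $w$. It also contains the value of "$q$ is in the generic filter" whenever $q=q\restriction J$.

[Why? Each of these is the join of a subset of $S$ which is closed under the retraction.]

(D) Fix $h_0\in H$. We form a chain of admissible pairs starting with $(\gamma_{h_0},H\cap h_0)$.

- After $(\gamma_h,H\cap h)$ come the pairs $(\beta\cup V_h,H\cap(h+1))$ for $\gamma_h\le\beta\le\gamma_{h'}$, where $h'$ is the next row.
- If $J=H\cap h$ has no last element and $h>h_0$, the union of the pairs so far is $(\sup_{i\in J}\gamma_i,J)$. We continue with $(\beta,J)$ up to $\beta=\gamma_h$.

This chain is increasing and continuous, and the sets $S(w,J)$ along it exhaust $S$. A successor step from $(w,J)$ to $(w',J')$ adds fewer than $\kappa$ coordinates. There are fewer than $\kappa$ tuples $q$ with $q=q\restriction J'$.

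By (C), each $(p,q)\in S(w',J')$ is therefore the meet of $[p\restriction w]\in C(w,J)$ with one of fewer than $\kappa$ elements of $C(w',J')$. The same holds for the step from $B^{h_0}$ to $C(\gamma_{h_0},H\cap h_0)$. So $C$ is a small extension of $B^{h_0}$, and (c) follows. $\square_{2.6}$

For $\kappa=\aleph_1$ the $\Delta$-system in 2.5(A) need not exist. In compensation, a condition can record everything which has been said about the reals attached to its members.

**2.7 Lemma.** Let $\kappa=\aleph_1$. For all $B^0$ and $g$ there are a run, a branch $H$ of order type $\omega_1$ with supremum $\delta$, a complete algebra $C\supseteq B^\delta$, and a $C$-name $\mathcal U$ of a subset of $H$, which satisfy 2.6(a)–(c).

*Proof.* A countable forcing notion followed by Cohen forcing is equivalent to Cohen forcing. So after step (iii) of a run we may add enough Cohen reals to turn that step into a product of Cohen forcings. We make no limit moves. Thus we may assume that all coordinates are free, conditions are finite partial functions into $\omega$, and every set is closed.

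Let $H=K_{\nu^*}$ be as in 1.8. For $i\in H$ put $r^i_\sigma=c^{i\nu^*}_\sigma\restriction I_{\nu^*}$. For $J\subseteq H$ let $T_J$ consist of the coordinates of $x_{\nu^*}$ and the sets $D(i,\nu^*)\cap I_{\nu^*}$, $i\in J$. Equality of types gives injections $\pi_j:T_{H\cap j}\to I_j$ which take the coordinates of $x_{\nu^*}$ to those of $x_j$, and
$$c^{ij}_\sigma=l^i_\sigma\cup\pi_j(r^i_\sigma)\qquad(i<j\text{ in }H).$$
For a finite function $r$ on $T_H$, let $\pi_j(r)$ be the image of $r\restriction T_{H\cap j}$.

Let $Q$ name the set of all $q=(a,\ell,\bar\eta,\Pi)$ such that:

- ($\alpha$) $a\subseteq H$ is finite and $\ell<\omega$;
- ($\beta$) $\bar\eta$ assigns a finite partial function $\eta_t:T_H\to\omega$ to each of finitely many *nodes* $t\in{}^{\omega>}\omega$, with $0<\ell g(t)\le\ell$;
- ($\gamma$) functions assigned to comparable nodes are compatible, and what $\eta_t$ says about $x_{\nu^*}$ is implied by $t\trianglelefteq x_{\nu^*}$;
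- ($\delta$) if $j\in a$ and the node $t$ satisfies $t\trianglelefteq x_j$, then $\pi_j(\eta_t)\subseteq G$;
- ($\varepsilon$) $\Pi$ is a finite set of promises $(s,t,v)$, where $s,t$ are nodes and $v\in{}^{\omega>}\omega$;
- ($\zeta$) if $(s,t,v)\in\Pi$, $i\in a$ and $s\trianglelefteq x_i$, then for some $\sigma$ we have $l^i_\sigma\subseteq G$, $r^i_\sigma\subseteq\eta_t$ and $v^i(\sigma)=v$.

In an extension, $a$, $\ell$, $\Pi$, the set of nodes and each $\eta_t$ increase. New nodes, and both nodes of a new promise, must be longer than the old $\ell$. Let $C$ be the completion of $B^\delta*Q$, and let $\mathcal U$ name the union of the sets $a$ in the generic filter.

Clause (a) is proved as in 2.6. For (b), let $i<j$ be members and let $c^{ij}_\sigma\subseteq G$. For large $\ell'$ add the nodes $s=x_i\restriction\ell'$ and $t=x_j\restriction\ell'$, with $\eta_s=\emptyset$ and $\eta_t=r^i_\sigma$, and add the promise $(s,t,v^i(\sigma))$. Compatibility in ($\gamma$) holds because, on $T_{H\cap j}$, all the functions at nodes below $t$ are mapped by $\pi_j$ into $G$. By ($\delta$) and ($\zeta$), a promise $(s,t,v)$ ensures that the value at $(x_{i'},x_{j'})$ extends $v$ whenever $i'<j'$ are in $\mathcal U$, $s\trianglelefteq x_{i'}$ and $t\trianglelefteq x_{j'}$.

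For (c), call $(p,q)$ *tight* if:

- for $j\in a$, the entries of $p$ for $x_j$ form a node $t_j$ of length $\ell$, and these nodes are distinct;
- $\pi_j^{-1}(p)\subseteq\eta_{t_j}$ for $j\in a$;
- $p$ contains the entries required by ($\delta$), and witnesses for ($\zeta$).

Tight pairs are dense: add the required entries, increase $\ell$, fill in the $x_j$, and put $\eta_{t_j}=\pi_j^{-1}(p)$.

Let $V_h=L_h\cup\operatorname{ran}\pi_h$. Let $q\restriction J$ be obtained by replacing $a$ with $a\cap J$ and each $\eta_t$ with $\eta_t\restriction T_J$. Define admissible pairs and $S(w,J)$ as before. Clause (A) of 2.6 is clear.

To check (B), let $(p',q')\in S(w,J)$ extend the restriction of $(p,q)$. Put $\eta''_t=\eta'_t\cup\eta_t$, where $\eta_t=\emptyset$ for new nodes. Clause ($\gamma$) holds on $T_J$ by $q'$, and off $T_J$ by $q$.

For $j\in a\setminus J$ choose $x_j(\ell)$ so as to avoid all new nodes. Then add the entries
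$$\pi_j\Big(\bigcup\{\eta''_t:t\trianglelefteq t_j\}\Big).$$
They are compatible with $p$ because $\pi_j^{-1}(p)\subseteq\eta''_{t_j}$. They are compatible with $p'$ because $I_j\cap w=\emptyset$, and with the choice of $x_j(\ell)$ by ($\gamma$). The resulting extension of $p\cup p'$ forces $(a\cup a',\ell',\bar\eta'',\Pi')$ to be a common extension of $q$ and $q'$.

Clauses (C) and (D) of 2.6 apply unchanged. They exhibit $C$ as a finite support iteration of countable forcing notions over each $B^\nu$, $\nu<\delta$. In particular $C$ satisfies the c.c.c. $\square_{2.7}$

**2.8 Theorem.** Under Hypothesis 1.1, $\mathfrak K*B^*$ preserves cardinals and forces $2^{\aleph_0}=\kappa^+$, $\mathrm{MA}_{<\kappa}$ and $(\oplus)_\kappa$.

*Proof.* By 1.5 only $(\oplus)_\kappa$ remains. Identify ${}^\omega\omega$ with the irrationals, and fix a continuous surjection $\Phi:{}^\omega\omega\to\mathbb R^2$. Given a name for $f$, take a name $g$ such that
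$$\Phi(g(x,y))=(f(x,y),f(y,x))$$
for all irrational $x,y$.

Let $B^0\in\mathfrak K$. Take $C$ and $\mathcal U$ from 2.5 and 2.6, or from 2.7. By clause (c), $C$ is a member of $\mathfrak K$ above every $B^\nu$, $\nu<\delta$. So it forces the decisions about $g$ which were made in the run below $\delta$. It also forces that $C$ is a complete subalgebra of $B^*$.

Hence $C$ forces that $B^*$ forces the following: the set $A=\{x_i:i\in\mathcal U\}$ has cardinality $\kappa$, and $g$ is continuous on $\{(x_i,x_j):i<j\text{ in }\mathcal U\}$. Ordering $A$ by indices gives $(\oplus)_\kappa$ for $f$. As $B^0$ was arbitrary, we are done. $\square_{2.8}$

Under GCH, Hypothesis 1.1 holds for every $\kappa$ as in Theorem A. So Theorem A is proved.

## §3 Two Colours

For $\theta=\aleph_0$ Theorem B is Ramsey's theorem, so assume $\kappa>\aleph_1$. We use the following guessing principle in the ground model.

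> $(\circledast)$ There is a function $\mathbf L$ on $\lambda$ with the following property. Whenever $Y\subseteq\lambda$ has order type $\kappa$, $y\subseteq\min Y$ is finite and $\theta<\kappa$ is regular, there is $H\subseteq Y$ of order type $\theta$ such that $\mathbf L(\zeta)=y\cup(H\cap\zeta)$ for every limit point $\zeta\le\sup H$ of $H$.

**3.1 Claim.** Under GCH, $(\circledast)$ can be forced while preserving cardinals and GCH.

*Proof.* Force with partial functions of cardinality $<\kappa$ which assign to $\zeta<\lambda$ a member of $[\zeta]^{<\kappa}$. This forcing is $\kappa$-closed and $\kappa^+$-c.c., and has cardinality $\kappa^+$.

Given names for $Y$ and $y$, decide $y$ and $\delta=\sup Y$; note that $\mathrm{cf}(\delta)=\kappa$. Build an increasing sequence of conditions of length $\theta+1$. At a successor step decide a new element of $Y$, above the earlier ones and above the part of the current domain which lies below $\delta$. At a limit step the supremum $\zeta$ of the chosen elements is outside all the earlier domains. So we may give $\mathbf L(\zeta)$ the desired value. $\square_{3.1}$

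Fix $B^0\in\mathfrak K$, a name of a colouring $\mathbf c:[\lambda]^2\to n$, and a condition $p^\circ$ of $B^0$. We use runs as in 1.6, with the constant sequence of value $\mathbf c\{i,j\}$ in place of $g(x_i,x_j)$. In an array, each $\sigma$ of length $1$ then has a colour, given by $v^{i_0}(\sigma)$. In this section all $\sigma$ have length $1$.

The next claim adapts Shelah's choice of a pair of colours; compare the "solutions" of [Sh:1258, §1].

**3.2 Definition.** Let $j$ be a row of an array, and let $P$ be a set of at most two colours. A *$P$-splitting* of a condition $p$ at $j$ consists of conditions $p^0,p^1\supseteq p$ and sequences $\sigma_0,\sigma_1$ with colours in $P$, such that $p^0\restriction\gamma_j=p^1\restriction\gamma_j$ and
$$l^j_{\sigma_0}\cup u^j_{\sigma_1}\subseteq p^0,\qquad l^j_{\sigma_1}\cup u^j_{\sigma_0}\subseteq p^1.$$
We also require all the new entries to lie below $\gamma_{j^+}$.

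**3.3 Claim.** For every row $j$ there are $P_j$ and a condition $e_j\supseteq p^\circ$, with domain in $\gamma_{j^+}$, such that every condition $p\supseteq e_j$ has a $P_j$-splitting at $j$.

*Proof.* Let $k=j^+$. By 1.3(2) it suffices to treat conditions with domain in $\gamma_k$. Put $N_j=\bar D(i_0,j)$ and $N_k=\bar D(i_0,k)$. The map $\pi=\pi_{jk}$ takes $N_k$ onto $N_j$ and fixes $N_k\cap\gamma_k=N_j\cap\gamma_j$. It preserves being a condition, in both directions, and takes $u^k_\sigma$ to $u^j_\sigma$.

Let $p^0,p^1$ have domains in $\gamma_k$ and agree below $\gamma_j$. By 1.3, $p^0\cup\pi^{-1}(p^1\restriction N_j)$ is a condition. Extend it to a condition $r$ which includes some $c^{jk}_\sigma$. By 1.3 again,
$$r\restriction\gamma_k\qquad\text{and}\qquad p^1\cup(r\restriction\gamma_j)\cup\pi(r\restriction N_k)$$
are conditions extending $p^0$ and $p^1$. They agree below $\gamma_j$. The first includes $l^j_\sigma$ and the second includes $u^j_\sigma$.

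Start with $p^0=p^1=p$ and do this twice, exchanging the roles the second time. This shows that every $p$ has a $P$-splitting for some $P$.

A splitting of an extension of $p$ is a splitting of $p$. So if the claim failed, we could extend $p^\circ$ once for each of the finitely many $P$ and reach a condition with no splitting at all. $\square_{3.3}$

We always take the first such $(P_j,e_j)$ in a fixed well ordering. It depends only on $i_0,i_1,j,j^+$ and the run up to stage $j^++1$.

**3.4 Definition.** Let $H$ be an array on which $P_j$ has the constant value $P$. Let $R(H)$ name the set, ordered by inclusion, of all finite $a\subseteq H$ such that:

- (a) $e_j\subseteq G$ for $j\in a$;
- (b) for all distinct $i,j\in a$, some request $(i,j,\sigma)$ with colour in $P$ is fulfilled.

Define *$R$-ready* as in 2.3(3), with $R$ in place of $Q$. As before, $\sigma$-centredness survives adding one row and taking countable increasing unions.

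**3.5 Lemma.** If $\mathrm{cf}(\zeta)>\omega$ and $H$ is $R$-ready at $\zeta$, then $B^\zeta$ forces all finite powers of $R(H)$ to satisfy the c.c.c.

*Proof.* We follow 2.4; again we may assume $\mathrm{cf}(\zeta)=\omega_1$. Take conditions $(p_\xi,\langle a^m_\xi:m<m^*\rangle)$ such that $p_\xi$ contains entries witnessing 3.4(a) and (b). Carry out step (A) of 2.4.

Next split $p_\xi$ at each of its members $j\ge\zeta_0$, from the largest downwards. After the splitting at $j$, the two conditions agree below $\gamma_j$. So at the next member we split their common part below $\gamma_j$ and put back the remaining entries, using 1.3(2). We obtain $p^0_\xi,p^1_\xi\supseteq p_\xi$ which agree below $\gamma_{\rho_\xi}$ and satisfy the inclusions of 3.2 at all these members.

Carry out step (B) with $\operatorname{dom}p^0_\xi\cup\operatorname{dom}p^1_\xi$ in place of $\operatorname{dom}p_\xi$. Arrange also that the isomorphisms preserve the $\sigma$'s witnessing 3.4(b) and the $\sigma_0,\sigma_1$ of the splittings. As in step (C), obtain $\xi<\eta$ and a condition $p=p^*\cup p^0_\xi\cup p^1_\eta$.

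Consider a pair $i,j$ from $a^m_\xi\cup a^m_\eta$ which lies neither within one of these two sets nor below $\zeta_0$.

- If $\bar i\ne\bar j$, request $(i,j,\sigma)$, where $\sigma$ is the witness for $(\bar i,\bar j)$. It does not depend on $m$, being the value forced to $\Gamma(\bar i,\bar j)\restriction1$.
- If $\bar i=\bar j$, say $i\in F_\xi$ and $j\in F_\eta$, request $(i,j,\sigma_0)$ and $(j,i,\sigma_1)$, where $\sigma_0,\sigma_1$ come from the splitting at $i$.

In both cases 2.2(a) holds. Clauses 2.2(b) and (c) hold as in step (D) of 2.4. So some extension of $p$ forces $a^m_\xi\cup a^m_\eta\in R(H)$ for all $m$. $\square_{3.5}$

**3.6 Theorem.** Under Hypothesis 1.1 and $(\circledast)$, $\mathfrak K*B^*$ forces $\lambda\to[\theta]^2_{n,2}$ for all regular uncountable $\theta<\kappa$ and all $n<\omega$.

*Proof.* We prescribe the limit move at $\zeta$ of uncountable cofinality. Suppose that $\mathbf L(\zeta)=\{i_0,i_1\}\cup H$, where:

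- $H\subseteq H_X(i_0,i_1)$ has cardinality $<\kappa$;
- $H$ and $X$ are cofinal in $\zeta$ (so $H$ determines $X$);
- $P_j$ is constant on $H$, and $H$ is $R$-ready at $\zeta$.

Then we force with the finite support product of $\omega$ copies of $R(H)$. By 3.5 this is a small extension. In all other cases we do nothing.

By 1.8 and the argument of 2.5(A), some $H_X(i_0,i_1)$ has order type $\kappa$. Let $Y$ be a subset of it of order type $\kappa$ on which $P_j$ has a constant value $P$. Apply $(\circledast)$ with $y=\{i_0,i_1\}$ to get $H\subseteq Y$ of order type $\theta$. By induction on the limit points $\zeta\le\sup H$, as in 2.5(B), $B^{\zeta+1}$ forces $R(H\cap\zeta)$ to be $\sigma$-centred.

Let $\zeta=\sup H$. By the c.c.c., some non-zero $b\le[p^\circ]$ in $B^{\zeta+1}$ forces that $e_j\subseteq G$ for $\theta$ many $j\in H$. Then $\theta$ many of the singletons $\{j\}$ lie in one centred piece of $R(H)$. All pairs from the union of that piece have colours in $P$. Since $B^0$ and $p^\circ$ were arbitrary, the theorem follows by density. $\square_{3.6}$

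Theorem B follows from 3.1, 2.8 and 3.6. For its last sentence take $\kappa=\theta^+$.

## §4 Final remarks

Say that $f$ is *$n$-continuous on $A$* if $\{(x,y)\in A^2:x\ne y\}$ is the union of $n$ sets on each of which $f$ is continuous. Parts (1) and (2) below are classical. Part (3) uses a familiar argument about $<^*$-chains; compare [To].

**4.1 Observation.** 1) Some $f$ is not $n$-continuous on any set of cardinality $2^{\aleph_0}$, for any $n$.

2) Some $f$ is not $1$-continuous on any uncountable set.

3) Suppose there is a $<^*$-increasing sequence of length $2^{\aleph_0}$ in ${}^\omega\omega$, as there is under Martin's Axiom. Then some $f$ is not $n$-continuous on any uncountable set, for any $n$.

*Proof.* 1) Let $f(x,y)=h(x)$, where $h$ is the function of [SZ], and fix $y\in A$.

For (2) and (3) enumerate $\mathbb R$ in type $2^{\aleph_0}$ and identify reals with their indices. Shrinking $A$, we may assume that it has order type $\omega_1$ and that its non-empty relatively open subsets are uncountable.

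Suppose an integer valued $f$ is $n$-continuous on $A$. Shrink an open rectangle off the diagonal $n$ times, once for each of the $n$ sets. We obtain disjoint uncountable $A_0,A_1\subseteq A$ such that $f$ takes at most $n$ values on $A_0\times A_1$.

2) The characteristic function of the well ordering takes both values on $A_0\times A_1$.

3) Let $\langle d_\alpha\rangle$ be the sequence. For $\alpha<\beta$ let $f(\alpha,\beta)=f(\beta,\alpha)$ be the least $m$ such that $d_\alpha(k)<d_\beta(k)$ for all $k\ge m$. Suppose $f\le m$ on $A_0\times A_1$.

Choose $\alpha\in A_0$ such that, for each $k$, uncountably many $\alpha'\in A_0$ satisfy $d_{\alpha'}(k)=d_\alpha(k)$. Choose $\beta\in A_1$ above $\alpha$; then $d_\alpha(m)<d_\beta(m)$. Choose $\alpha'\in A_0$ above $\beta$ with $d_{\alpha'}(m)=d_\alpha(m)$. Then $f(\alpha',\beta)>m$, a contradiction. $\square_{4.1}$

**4.2 Questions.** 1) For $\kappa\ge\aleph_2$, is $2^{\aleph_0}=\kappa^+\to[\kappa]^2_3$ consistent? We have no analogue of 2.6(c) for $R(H)$.

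2) Is there a version of Theorem A, with a larger continuum, for functions of three variables and sets of cardinality $\aleph_2$?

3) Is it consistent that the set $A$ can always be chosen non-meagre, while all sets of cardinality $\aleph_1$ are meagre?

## References

[ARSh] U. Abraham, M. Rubin, S. Shelah, On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types, *Ann. Pure Appl. Logic* 29 (1985), 123–206.

[Bl] H. Blumberg, New properties of all real functions, *Trans. Amer. Math. Soc.* 24 (1922), 113–128.

[ER] P. Erdős, R. Rado, A partition calculus in set theory, *Bull. Amer. Math. Soc.* 62 (1956), 427–489.

[RaSh] M. Rabus, S. Shelah, Covering a function on the plane by two continuous functions on an uncountable square – the consistency, *Ann. Pure Appl. Logic* 103 (2000); arXiv:math/9706223.

[Sh:276] S. Shelah, Was Sierpiński right? I, *Israel J. Math.* 62 (1988), 355–380.

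[Sh:473] S. Shelah, Possibly every real function is continuous on a non-meagre set, *Publ. Inst. Math. (Beograd)* 57(71) (1995), 47–60.

[Sh:546] S. Shelah, Was Sierpiński right? IV, *J. Symbolic Logic* 65 (2000); arXiv:math/9712282.

[Sh:1258] S. Shelah, Consistency of square bracket partition relation, arXiv:2601.02923.

[SZ] W. Sierpiński, A. Zygmund, Sur une fonction qui est discontinue sur tout ensemble de puissance du continu, *Fund. Math.* 4 (1923), 316–318.

[To] S. Todorčević, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.
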